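\documentclass[twoside,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmRRT}{Rainbow Ramsey Theorem}
\newtheorem*{thmMain}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\via}{\operatorname{via}}

\begin{document}

\title[Rainbow Ramsey Ultrafilters]{Rainbow Ramsey Ultrafilters Can Exist Without Ramsey Ultrafilters, but Only for Pairs}
\author{Claude}
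\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Palumbo's rainbow Ramsey ultrafilters can exist when there are no Ramsey ultrafilters: they exist in a model without P-points, and also in the Miller model, which has no Q-points. The first result rests on an $\omega^\omega$-bounding forcing that adds, for any $2$-bounded coloring of pairs, a rainbow meeting every member of a given ultrafilter. In contrast, an ultrafilter that is rainbow Ramsey for triples exists if and only if a Ramsey ultrafilter exists. We also show that under $\mathfrak{p}=\mathfrak{c}$ the rainbow Ramsey property becomes strictly stronger with each exponent.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure a combinatorial theorem is to study the ultrafilters that contain a solution to each of its instances. Throughout, \emph{ultrafilter} means nonprincipal ultrafilter on $\omega$. An ultrafilter is \emph{Ramsey} if it contains a homogeneous set for every $f:[\omega]^2\to 2$. This happens exactly when it is both a \emph{P-point} (any countably many members have a pseudo-intersection in the ultrafilter) and a \emph{Q-point} (every finite-to-one function is one-to-one on a member). The exponent $2$ is immaterial here, since a Ramsey ultrafilter contains homogeneous sets for the finite colorings of every $[\omega]^n$.

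Rainbow Ramsey theory asks for sets on which no color is repeated. A coloring $f:[\omega]^n\to\omega$ is \emph{$2$-bounded} if it takes no value more than twice, and $X$ is a \emph{rainbow} for $f$ if $f$ is one-to-one on $[X]^n$.

\begin{thmRRT}
Every $2$-bounded coloring of $[\omega]^n$ has an infinite rainbow.
\end{thmRRT}

Galvin derived this from Ramsey's theorem: order each color class, and take a set which is homogeneous for the position of an $n$-set in its class. Palumbo \cite{Palumbo} introduced the corresponding ultrafilters for pairs.

\begin{definition}
An ultrafilter is \emph{$n$-rainbow} if it contains a rainbow for every $2$-bounded coloring of $[\omega]^n$. The $2$-rainbow ultrafilters are Palumbo's \emph{rainbow Ramsey ultrafilters}.
\end{definition}

By Galvin's argument, a Ramsey ultrafilter is $n$-rainbow for all $n$. Palumbo proved that $2$-rainbow ultrafilters are nowhere dense, so by a theorem of Shelah \cite{Shelah.nwd} there may be none. Under Martin's Axiom he constructed a $2$-rainbow ultrafilter that is not rapid, another that is not discrete, and a P-point that is not $2$-rainbow. Balderas, Chodounsk\'y and Guzm\'an \cite{BCG} recently gave a further example, a generic ultrafilter.

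These results separate the class of $2$-rainbow ultrafilters from the class of Ramsey ultrafilters. They leave two basic questions, to which we know of no answer in the literature. Can a rainbow Ramsey ultrafilter exist when no Ramsey ultrafilter does? And is the exponent immaterial, as it is for Ramsey ultrafilters? We answer both questions in every exponent.

\begin{thmMain}\leavevmode
\begin{enumerate}
\item It is consistent that there is a $2$-rainbow ultrafilter but no P-point.
\item It is consistent that there is a $2$-rainbow ultrafilter but no Q-point.
\item For $n\geq 3$, an $n$-rainbow ultrafilter exists if and only if a Ramsey ultrafilter exists.
\item If $\mathfrak{p}=\mathfrak{c}$, then for each $n\geq 2$ some P-point is $n$-rainbow but not $(n+1)$-rainbow.
\end{enumerate}
\end{thmMain}

In \S\ref{sect:P} we prove (1). The main work is to add a rainbow that meets all members of an arbitrary ultrafilter, without adding an unbounded real. We quantify over a compact class of constraints and extract finitely many finite rainbows, one of which survives each constraint. This device goes back to Seetapun \cite{SS}. Wang \cite[\S 2]{Wang} adapted it to $2$-bounded colorings, using the counting of viable numbers from Csima and Mileti \cite{CM}. The closest earlier model is that of Horvath and \"Ozalp \cite{HO}, in which there are Laver ultrafilters but no P-points.

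In \S\ref{sect:Q} we prove (2), by showing that iterated Miller forcing preserves $2$-rainbow P-points. Bartoszy\'nski and Shelah \cite{BaSh} had found Hausdorff ultrafilters in the same model. In \S\ref{sect:triples} we prove (3), which shows that neither construction extends to triples. In \S\ref{sect:higher} we prove (4), and \S\ref{sect:q} contains a question.

We fix some notation. A number $n$ is identified with $\{0,\dots,n-1\}$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. A set is \emph{independent} for a graph if it contains no edge, and a \emph{matching} is a graph with all degrees at most $1$. The \emph{image} of an ultrafilter $\cU$ under $\pi:\omega\to\omega$ is $\pi(\cU)=\{A:\pi^{-1}[A]\in\cU\}$. Stronger forcing conditions are smaller. A forcing is \emph{$\omega^\omega$-bounding} if every function in $\omega^\omega$ that it adds is bounded by a ground model function.

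We shall use four known theorems. For the first, see \cite[\S 4.5]{BJ}.

\begin{theorem}\label{thm:Kunen}
An ultrafilter is Ramsey if and only if every $\pi:\omega\to\omega$ is constant or one-to-one on one of its members.
\end{theorem}

The second is due to Shelah; see \cite[Chapter VI]{Shelah.book} or \cite[\S\S 4.4, 6.3]{BJ}.

\begin{theorem}\label{thm:Shelah}\leavevmode
\begin{enumerate}
\item A countable support iteration of proper $\omega^\omega$-bounding forcings is proper and $\omega^\omega$-bounding.
\item For each P-point $\cW$ there is a proper $\omega^\omega$-bounding forcing $\mathbb{S}(\cW)$ of size $\mathfrak{c}$ such that, after forcing with $\mathbb{S}(\cW)$ and then with any proper $\omega^\omega$-bounding forcing, no P-point includes $\cW$.
\end{enumerate}
\end{theorem}

The third is due to Miller \cite{Miller} and to Blass and Shelah \cite{BlSh}. The \emph{Miller model} is the extension of a model of CH by a countable support iteration of Miller forcing of length $\omega_2$.

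\begin{theorem}\label{thm:Miller}
After a countable support iteration of Miller forcing, every ground model P-point generates a P-point. There are no Q-points in the Miller model.
\end{theorem}

The fourth is due to de Bruijn and Erd\H{o}s \cite{dBE}.

\begin{theorem}\label{thm:dBE}
A loopless directed graph with all out-degrees at most $k$ has a proper vertex coloring with $2k+1$ colors.
\end{theorem}

For the standard facts on proper forcing and its iteration we refer to \cite{Abraham}.

\section{Rainbows for Pairs Without P-points}\label{sect:P}

This section is devoted to the following theorem. A family of subsets of $\omega$ is \emph{centered} if all its finite subfamilies have infinite intersection.

\begin{theorem}\label{thm:noP}
It is consistent, relative to ZFC, that there are no P-points and every centered family of size less than $\mathfrak{c}$ extends to a $2$-rainbow ultrafilter.
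\end{theorem}

In view of Theorem \ref{thm:Shelah}, what we need is a single forcing step. No hypothesis is placed on the ultrafilter in it.

\begin{lemma}\label{lem:step}
Let $\cU$ be an ultrafilter and let $f:[\omega]^2\to\omega$ be $2$-bounded. Some proper $\omega^\omega$-bounding forcing of size at most $\mathfrak{c}$ adds an $f$-rainbow that has infinite intersection with every member of $\cU$.
\end{lemma}

Fix $\cU$ and $f$. The proof has three steps.
\begin{enumerate}
\item Putting a number $c$ into a rainbow requires the smaller elements to be independent for a matching that depends on $c$. We work with all graphs of bounded degree at once.
\item A condition is a compact set of rainbows that can obey such graphs and still reach prescribed large numbers. Obeying one more graph leaves a condition.
\item By compactness, finitely many members of a dense set suffice to obey all graphs of a given degree. Fusion then gives properness and bounding.
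\end{enumerate}

For each $c$, let
$$
M_c=\{\{a,b\}: a<b<c \text{ and } f(a,c)=f(b,c)\}.
$$
Since $f$ is $2$-bounded, $M_c$ is a matching. Hence so is $M_\infty=\{e:\{c:e\in M_c\}\in\cU\}$. A matching is bipartite, so we may fix an $M_\infty$-independent $B\in\cU$. Let $o=\min B$. Using $2$-boundedness again, fix $g\in\omega^\omega$ such that $y\leq g(x)$ whenever a pair with maximum $x$ has the same color as a pair with maximum $y$.

Call $H\subseteq B$ \emph{admissible} if $y>g(x)$ for all $x<y$ in $H$, and $H$ is $M_c$-independent for all $c\in H$. An admissible set is a rainbow: two of its pairs with the same color have the same maximum by the first clause, and so are equal by the second. For a finite admissible $\sigma$, the set of \emph{viable} numbers is
$$
\via(\sigma)=\{c: c>x \text{ for all } x\in\sigma, \text{ and } \sigma\cup\{c\} \text{ is admissible}\}.
$$
As $\sigma$ contains no edge of $M_\infty$, we have $\via(\sigma)\in\cU$.

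Let $\cX\subseteq 2^\omega$ be the compact set of admissible sets that contain $o$. Let $\cG_d\subseteq 2^{[\omega]^2}$ be the compact set of graphs on $\omega$ with all degrees at most $d$. For $K\subseteq\cX$, $\tau\in 2^{<\omega}$ and a graph $\Gamma$, put
\begin{align*}
K[\tau]&=\{H\in K:\tau \text{ is an initial segment of } H\},\\
K(\Gamma)&=\{H\in K: H \text{ is $\Gamma$-independent}\}.
\end{align*}
We call $\tau$ a \emph{node} of $K$ if $K[\tau]\neq\emptyset$. We also treat $\tau$ as the finite set $\tau^{-1}(1)$, but $|\tau|$ always denotes its length.

\begin{definition}
A node $\tau$ of $K$ is \emph{$d$-large in $K$} if there is a threshold $c_0$ with the following property: whenever $c\in\via(\tau)$, $c\geq c_0$, $\Gamma\in\cG_d$ and $\tau\cup\{c\}$ is $\Gamma$-independent, some member of $K[\tau](\Gamma)$ contains $c$.

A \emph{condition} is a nonempty closed $K\subseteq\cX$ such that, for every $H\in K$ and every $d$, infinitely many initial segments of $H$ are $d$-large in $K$. Let $\QQ(\cU,f)$ be the set of conditions, ordered by inclusion.
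\end{definition}

The set $\cX$ is a condition, since for a node $\tau$ of length greater than $o$ the sets $\tau\cup\{c\}$ witness largeness. Whether $\tau$ is $d$-large in $K$ depends only on $K[\tau]$, and largeness passes from $K$ to its supersets. So nonempty relatively clopen subsets of conditions are conditions, and so are unions of finitely many conditions.

\begin{lemma}\label{lem:graph}
Let $K$ be a condition and $\Gamma\in\cG_e$.
\begin{enumerate}
\item If $K(\Gamma)\neq\emptyset$, then $K(\Gamma)$ is a condition.
\item If $\tau$ is $\Gamma$-independent and $e$-large in $K$, then $K[\tau](\Gamma)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is $\Gamma$-independent, then so is $\tau\cup\{c\}$ for all large $c$, because $\tau$ has finitely many neighbors. As $\via(\tau)$ is infinite, this gives (2).

For (1), note that $K(\Gamma)$ is closed. Let $H\in K(\Gamma)$, and let $\tau$ be an initial segment of $H$ that is $(d+e)$-large in $K$. Suppose that $c\in\via(\tau)$ is beyond the threshold and beyond the $\Gamma$-neighbors of $\tau$. If $\tau\cup\{c\}$ is independent for $\Delta\in\cG_d$, then it is independent for $\Gamma\cup\Delta\in\cG_{d+e}$. So some member of $K[\tau](\Gamma\cup\Delta)$ contains $c$. Thus $\tau$ is $d$-large in $K(\Gamma)$.
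\end{proof}

\begin{definition}
An \emph{$n$-request} is a triple $(\tau,c,\Gamma)$ with $|\tau|\leq n$, $c\in\omega$ and $\Gamma\in\cG_n$. A closed set $K\subseteq\cX$ \emph{meets} it if some member of $K[\tau](\Gamma)$ contains $c$. We write $L\leq_nK$ if $L\subseteq K$ and $L$ meets every $n$-request that $K$ meets.
\end{definition}

The relations $\leq_n$ are transitive and become stronger as $n$ grows. If $L\leq_nK$ and $|\tau|,d\leq n$, then $\tau$ is $d$-large in $L$ whenever it is $d$-large in $K$. A request puts no bound on $c$, so the next lemma loses no number at all. This is why $\cU$ need not be a P-point.

\begin{lemma}\label{lem:cover}
Let $K$ be a condition, $D\subseteq\QQ(\cU,f)$ dense open, and $n\in\omega$. There are finitely many pairs $(S_i,\rho_i)$ such that $\bigcup_iS_i\leq_nK$ and, for each $i$,
\begin{equation}\label{eq:pair}
S_i\in D,\quad S_i=S_i[\rho_i],\quad |\rho_i|>\max\{n,o\},\quad \rho_i \text{ is $n$-large in } S_i.
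\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a nonempty relatively clopen subset of $K$. An \emph{$e$-cover} of $C$ is a finite list of pairs $(S,\rho)$ satisfying \eqref{eq:pair}, with $S\subseteq C$, such that for every $\Gamma\in\cG_e$ with $C(\Gamma)\neq\emptyset$ some listed $\rho$ is $\Gamma$-independent.

Covers exist for every $e$. Indeed, suppose that $\Gamma\in\cG_e$ and $C(\Gamma)\neq\emptyset$. By Lemma \ref{lem:graph}(1) there is $S'\in D$ below $C(\Gamma)$. Take a sufficiently long $\rho$ that is $n$-large in $S'$, and let $S=S'[\rho]$. Then $\rho$ is independent for $\Gamma$, and hence for all graphs in a neighborhood of $\Gamma$. The set $\{\Gamma\in\cG_e:C(\Gamma)\neq\emptyset\}$ is compact, being the projection of a closed subset of $C\times\cG_e$. So finitely many of these neighborhoods cover it.

For each node $\tau$ of $K$ with $|\tau|\leq n$, take a $(2n+2)$-cover of $K[\tau]$. Choose $c_0$ so that, for each pair $(S,\rho)$ in these covers, $c_0$ exceeds $|\rho|$, the threshold for the $n$-largeness of $\rho$ in $S$, and $g(x)$ for all $x\in\rho$. Next, for each such $\tau$ and each $c<c_0$, take an $n$-cover of $C_{\tau,c}=\{H\in K[\tau]:c\in H\}$ if this set is nonempty. We show that the pairs in all these covers are as required. Suppose that $H\in K$ witnesses that $K$ meets the $n$-request $(\tau,c,\Gamma)$.

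\emph{Case 1:} $c<c_0$. Some $(S,\rho)$ in the cover of $C_{\tau,c}$ has $\rho$ independent for $\Gamma$. By Lemma \ref{lem:graph}(2), $S(\Gamma)\neq\emptyset$. As $S\subseteq C_{\tau,c}$, the set $S$ meets the request.

\emph{Case 2:} $c\geq c_0$. Both $o$ and $c$ lie in $H$, so they are not adjacent in $\Gamma$. Let
$$
\Gamma'=\Gamma\cup M_c\cup\{\{o,x\}:\{x,c\}\in\Gamma\}.
$$
In $\Gamma'$ the degree of $o$ is at most $2n+1$ and all other degrees are at most $n+2$. Also $H$ is $\Gamma'$-independent, because it is admissible, is $\Gamma$-independent and contains $c$. So some $(S,\rho)$ in the cover of $K[\tau]$ has $\rho$ independent for $\Gamma'$.

Since $o\in\rho$, the set $\rho$ contains no $\Gamma$-neighbor of $c$. Thus $\rho\cup\{c\}$ is $\Gamma$-independent. Moreover $c\in\via(\rho)$, because $c\in B$, $c\geq c_0$ and $\rho$ is $M_c$-independent. By $n$-largeness, some member of $S(\Gamma)$ contains $c$. As $S\subseteq K[\tau]$, the set $S$ meets the request.
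\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\QQ=\QQ(\cU,f)$. Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing the objects fixed above, and let $K_0\in\QQ\cap N$. List the dense open subsets of $\QQ$ in $N$ as $D_0,D_1,\dots$, and let $n_0=0$. Given $K_j\in N$ and $n_j$, apply Lemma \ref{lem:cover} in $N$ to $K_j$, $D_j$ and $n_j$. Let $F_j\subseteq D_j\cap N$ be the finite set of the resulting $S_i$, and let $K_{j+1}=\bigcup F_j$. Let $n_{j+1}$ exceed the lengths of all the resulting $\rho_i$.

Put $K=\bigcap_jK_j$. The witnesses to a fixed request form a closed set. So by compactness $K\neq\emptyset$ and $K\leq_{n_j}K_j$ for all $j$. Every $H\in K$ has an initial segment $\rho$ with $n_j<|\rho|<n_{j+1}$ that is $n_j$-large in $K_{j+1}$, and therefore in $K$. Hence $K$ is a condition.

Each $F_j$ is predense below $K$. Indeed, a condition $L\subseteq K$ is covered by the finitely many closed sets in $F_j$. One of them has nonempty interior relative to $L$, and so includes a condition $L[\tau]$. It follows that $K$ is $N$-generic. It also follows that $K$ allows only finitely many values for each name in $N$ for a natural number. So $\QQ$ is proper and $\omega^\omega$-bounding.

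The strings $\tau$ such that $L=L[\tau]$ for some $L$ in the generic filter determine a set $H^*$. Its finite subsets are admissible, so it is an $f$-rainbow. Given a condition $L$ and $A\in\cU$, take $\tau$ that is $0$-large in $L$. The set $A\cap\via(\tau)$ is infinite. For every large $c$ in it, $\{H\in L:c\in H\}$ is a condition, and it forces $c\in H^*$. So $H^*\cap A$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noP}]
We insert our forcing into Shelah's iteration. Start with GCH and a $\diamondsuit$-sequence on $\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. We build a countable support iteration $(\PP_\alpha:\alpha\leq\omega_2)$ of proper $\omega^\omega$-bounding forcings of size at most $\aleph_1$. Such an iteration has the $\aleph_2$-chain condition, and CH and $2^{\aleph_1}=\aleph_2$ hold at its intermediate stages. In the final model $\mathfrak{c}\leq\aleph_2$, and every set of at most $\aleph_1$ reals belongs to an intermediate model.

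At a stage $\alpha$ of cofinality $\omega_1$, force with $\mathbb{S}(\cW)$ if the $\diamondsuit$-sequence codes a $\PP_\alpha$-name for a P-point $\cW$. At a successor stage, bookkeeping provides a centered family $\mathcal{F}$ and a $2$-bounded coloring $f$ of pairs. Extend $\mathcal{F}$ to an ultrafilter $\cU$ of the current model, and force with $\QQ(\cU,f)$. We arrange that every pair $(\mathcal{F},f)$ from an intermediate model is treated. All other stages are trivial.

Suppose that $\cW$ is a P-point in the final model. By the usual reflection argument, there is $\alpha$ of cofinality $\omega_1$ such that $\cW\cap V[G_\alpha]$ is a P-point of $V[G_\alpha]$ and is named by the $\diamondsuit$-sequence at $\alpha$. The iteration after stage $\alpha$ is proper and $\omega^\omega$-bounding, which contradicts Theorem \ref{thm:Shelah}(2). So there are no P-points. In particular CH fails, and $\mathfrak{c}=\aleph_2$.

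By Lemma \ref{lem:step} and the bookkeeping, to any centered family of size at most $\aleph_1$ we can add a rainbow for any given coloring and keep the family centered. Do this for all $2$-bounded colorings of pairs in a recursion of length $\omega_2$. Any ultrafilter extending the resulting family is $2$-rainbow.
\end{proof}

\section{Rainbows for Pairs Without Q-points}\label{sect:Q}

We now prove a preservation theorem.

\begin{theorem}\label{thm:noQ}
After a countable support iteration of Miller forcing, every $2$-rainbow P-point of the ground model generates a $2$-rainbow P-point. In particular, the Miller model has a $2$-rainbow ultrafilter and no Q-point.
\end{theorem}

The second assertion follows from the first and Theorem \ref{thm:Miller}, since CH provides a Ramsey ultrafilter. To prove the first, we approximate a new coloring by a sequence of older ones. A long gap in a set $A$ lets us pass from one approximation to the next while $A$ remains a rainbow.

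Only equality of colors matters. So in this section a \emph{coloring} is a matching $E$ on the vertex set $[\omega]^2$. Matched pairs are \emph{partners}, and a rainbow is a set that includes no two partners. We write $E\uh k$ for the restriction of $E$ to $[k]^2$.

\begin{lemma}\label{lem:extend}
Let $\cW$ be $2$-rainbow, $E$ a coloring and $\sigma$ a finite set. If $\sigma\cup\{y\}$ is an $E$-rainbow for all large $y$, then $\sigma\cup A$ is an $E$-rainbow for some $A\in\cW$.
\end{lemma}

\begin{proof}
Draw an arrow from $y\notin\sigma$ to $z\neq y$ if $z$ belongs to the partner of $\{a,y\}$ for some $a\in\sigma$. The out-degrees are bounded. So by Theorem \ref{thm:dBE} there is a rainbow $A\in\cW$ containing no arrow. After removing finitely many points, $A$ is disjoint from $\sigma$ and from the partners of all pairs in $\sigma$, and $\sigma\cup\{y\}$ is a rainbow for every $y\in A$.

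Suppose that $e,e'\subseteq\sigma\cup A$ are partners. If one is included in $\sigma$, then so is the other, which is impossible. They are not both included in $A$. So we may assume that $e=\{a,y\}$ with $a\in\sigma$ and $y\in A$. As $A$ contains no arrow, $e'\subseteq\sigma\cup\{y\}$, a contradiction.
\end{proof}

\begin{definition}
A \emph{tame pair} is $x=(E,r)$, where $E$ is a coloring, $r\in\omega^\omega$, and $\{a,y\}$ and $\{b,y\}$ are not partners whenever $a<b<y$ and $y\geq r(b)$. An $x$-rainbow is an $E$-rainbow, and $x\uh k=(E\uh k,r\uh k)$.
\end{definition}

Every finite rainbow $\sigma$ for a tame pair satisfies the hypothesis of Lemma \ref{lem:extend}. Indeed, a large $y$ does not belong to the partner of any pair in $\sigma$, and tameness excludes partners $\{a,y\},\{b,y\}$ with $a,b\in\sigma$. For $\sigma\subseteq k$, this argument uses the tameness clause only for $b<k$.

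\begin{lemma}\label{lem:P}
Let $\cW$ be a P-point.
\begin{enumerate}
\item If $\cW$ contains a rainbow for every tame pair, then $\cW$ is $2$-rainbow.
\item Given $B^j_k\in\cW$ for $j,k\in\omega$, there is $A\in\cW$ such that, for each $j$, we have $A\setminus k\subseteq B^j_k$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a coloring $E$, let $Y_{ab}$ be the set of $y$ such that $\{a,y\}$ and $\{b,y\}$ are partners. The pairs $\{a,b\}$ with $Y_{ab}\in\cW$ form a matching. Take $B\in\cW$ independent for it. Then take $C\subseteq B$ in $\cW$ such that $C\cap Y_{ab}$ is finite for all distinct $a,b\in B$. The coloring that keeps only the partners inside $C$ is part of a tame pair. If $A\in\cW$ is a rainbow for it, then $A\cap C$ is an $E$-rainbow.

(2) Take $B\in\cW$ and $h(k)>k$ such that $B\setminus h(k)\subseteq B^j_k$ for all $j\leq k$. Let $k_0=0$ and $k_{i+1}=h(k_i)$. Some $A\subseteq B$ in $\cW$ misses $[k_i,k_{i+1})$ for all even $i$ or for all odd $i$. For these $i$ and all $j\leq k_i$ we have $A\setminus k_i\subseteq B^j_{k_i}$.
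\end{proof}

A Miller condition is a nonempty tree $T\subseteq\omega^{<\omega}$ in which every node has one or infinitely many immediate successors, and every node extends to a node of the second kind. Its \emph{stem} is the shortest node of the second kind. The subtree $T[t]$ consists of the nodes comparable with $t$.

We use fusion in the following standard form. Let $R\subseteq\omega^{<\omega}$ be a nonempty tree in which every node has infinitely many immediate successors. Let $T_\eta$, for $\eta\in R$, be conditions with stems $s_\eta$. Suppose that for each $\eta$ the conditions $T_{\eta\cat k}$ lie below $T_\eta[s_\eta\cat i]$ for pairwise distinct numbers $i$. Then the initial segments of the $s_\eta$ form a condition $S\leq T_\emptyset$, and $\{T_\eta:\eta\in R,\ |\eta|=l\}$ is predense below $S$ for every $l$.

\begin{lemma}\label{lem:successor}
After one Miller forcing, a $2$-rainbow P-point $\cW$ generates a $2$-rainbow P-point.
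\end{lemma}

\begin{proof}
Let $T$ force that $(\dot E,\dot r)$ is tame. By Theorem \ref{thm:Miller} and Lemma \ref{lem:P}(1), it suffices to find $A\in\cW$ and $S\leq T$ forcing that $A$ is an $\dot E$-rainbow.

Let $T'\leq T$ have stem $s$. Call a coloring $E$ a \emph{limit} of $T'$ if, for each $k$, there are infinitely many $i$ such that some condition below $T'[s\cat i]$ forces $\dot E\uh k=E\uh k$. A limit exists: decide $\dot E\uh i$ below each $T'[s\cat i]$ and apply K\"onig's lemma.

For $\eta\in\omega^{<\omega}$ we define a condition $T_\eta$ with stem $s_\eta$, a limit $E_\eta$ of $T_\eta$, and $A_\eta\in\cW$. Let $T_\emptyset=T$, let $E_\emptyset$ be a limit of $T$, and let $A_\emptyset$ be an $E_\emptyset$-rainbow. Given $T_\eta$ and $E_\eta$, choose distinct numbers $i_k$ and conditions $T_{\eta\cat k}\leq T_\eta[s_\eta\cat i_k]$ that force $\dot E\uh k=E_\eta\uh k$ and decide $\dot r\uh k$. Let $E_{\eta\cat k}$ be a limit of $T_{\eta\cat k}$. Then $E_{\eta\cat k}\uh k=E_\eta\uh k$. Also $E_{\eta\cat k}$ satisfies the tameness clause for $b<k$, with the decided values of $\dot r$. So finitely many applications of Lemma \ref{lem:extend} give $A_{\eta\cat k}\in\cW$ such that
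\begin{equation}\label{eq:switch}
\sigma\cup A_{\eta\cat k} \text{ is an $E_{\eta\cat k}$-rainbow for every $E_\eta$-rainbow } \sigma\subseteq k.
\end{equation}

By Lemma \ref{lem:P}(2), take $A\subseteq A_\emptyset$ in $\cW$ such that, for each $\eta$, we have $A\setminus k\subseteq A_{\eta\cat k}$ for infinitely many $k$. Define $R$ by putting $\emptyset\in R$ and, for $\eta\in R$, putting $\eta\cat k\in R$ when $k\geq|\eta|$ and $A\setminus k\subseteq A_{\eta\cat k}$. By induction and \eqref{eq:switch} with $\sigma=A\cap k$, the set $A$ is an $E_\eta$-rainbow for every $\eta\in R$. Hence, for $\eta\cat k\in R$, the condition $T_{\eta\cat k}$ forces that $A\cap|\eta|$ is an $\dot E$-rainbow. The fusion $S$ of $(T_\eta:\eta\in R)$ is as required.
\end{proof}

Now fix a countable support iteration $(\PP_\alpha)$ of Miller forcing and a $2$-rainbow P-point $\cU$. Let $\cU_\alpha$ be the P-point that $\cU$ generates in $V[G_\alpha]$. For $\alpha\leq\beta$ we write $\PP_\beta/G_\alpha=\{p\in\PP_\beta:p\uh\alpha\in G_\alpha\}$. Every ground model dense subset of $\PP_\beta$ is dense in this quotient.

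Below, $N$ is a countable elementary submodel of a large $H(\theta)$ containing the iteration and $\cU$. Recall that if $\alpha\in N$ and $G_\alpha$ contains an $N$-generic condition, then $N[G_\alpha]\prec H(\theta)[G_\alpha]$ and $N[G_\alpha]\cap V=N$.

\begin{definition}
A set $A\in\cU$ is \emph{good over $N[G_\alpha]$} if, for every sequence $(B_k:k\in\omega)\in N[G_\alpha]$ of members of $\cU_\alpha$, we have $A\setminus k\subseteq B_k$ for infinitely many $k$. A condition in $\PP_\alpha$ is \emph{$(N,A)$-generic} if it is $N$-generic and forces that $A$ is good over $N[\dot G_\alpha]$.
\end{definition}

The next lemma is the usual extension lemma for proper iterations \cite[\S 2]{Abraham}, with countably many more requirements to meet.

\begin{lemma}\label{lem:good}
Let $\alpha\leq\beta$ be in $N$ and let $q\in\PP_\alpha$ be $(N,A)$-generic. Let $\dot p$ be a $\PP_\alpha$-name that $q$ forces to be in $N\cap(\PP_\beta/\dot G_\alpha)$. Then some $(N,A)$-generic $q'\in\PP_\beta$ satisfies $q'\uh\alpha=q$ and forces $\dot p\in\dot G_\beta$.
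\end{lemma}

\begin{proof}
A \emph{task} for a forcing is either a dense open set, or a number $m$ together with a name $(\dot B_k)$ for a sequence in the ultrafilter generated by $\cU$. A condition \emph{fulfills} a task of the first kind by belonging to it. It fulfills one of the second kind by forcing $A\setminus k\subseteq\dot B_k$ for some $k\geq m$. We argue by induction on $\beta$, the case $\beta=\alpha$ being trivial.

Let $\beta=\gamma+1$. By induction we may assume that $\alpha=\gamma$. Work in $V[G_\gamma]$ with $q\in G_\gamma$, and let $M=N[G_\gamma]$. Every Miller condition $T\in M$ has an extension in $M$ fulfilling any given task in $M$. For the first kind this is elementarity. For the second, choose in $M$ sequences $T_k\leq T$ and $A_k\in\cU$ with $T_k\Vdash A_k\subseteq\dot B_k$. By goodness, $A\setminus k\subseteq A_k$ for some $k\geq m$, and this $T_k$ works. Now list the tasks in $M$. Below the last coordinate of $p$, fuse a system $(T_\eta:\eta\in\omega^{<\omega})$ in which $T_\eta\in M$ fulfills task number $|\eta|$. The result is $M$-generic and forces that $A$ is good over the extension of $M$. A name for it is the last coordinate of $q'$.

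Let $\beta$ be a limit. Take $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\beta$, and list the tasks for $\PP_\beta$ in $N$. Start with $q_0=q$ and $\dot p_0=\dot p$. Suppose that $q_j\in\PP_{\alpha_j}$ is $(N,A)$-generic and forces $\dot p_j\in N\cap(\PP_\beta/\dot G_{\alpha_j})$. The argument just given applies in $N[G_{\alpha_j}]$ to conditions in $\PP_\beta/G_{\alpha_j}$. It yields a $\PP_{\alpha_j}$-name $\dot p_{j+1}$ for an extension of $\dot p_j$ in $N\cap(\PP_\beta/\dot G_{\alpha_j})$ that fulfills task $j$. The induction hypothesis for $q_j$ and $\dot p_{j+1}\uh\alpha_{j+1}$ gives $q_{j+1}$.

Let $q'=\bigcup_jq_j$, extended trivially to $\beta$. It forces $\dot p_j\uh\alpha_i\in\dot G_{\alpha_i}$ for all $i$ and $j$, and the support of each $\dot p_j$ is included in $N$. As in the usual extension lemma, $q'$ therefore forces $\dot p_j\in\dot G_\beta$ for all $j$. So $q'$ is $(N,A)$-generic.
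\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noQ}]
We show by induction on $\delta$ that $\cU_\delta$ is forced to be $2$-rainbow. Lemma \ref{lem:successor} handles successor stages, and no new reals appear at stages of uncountable cofinality. So let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$, and let $p_0\in\PP_\delta$ force that $\dot x$ is a tame pair. By Lemma \ref{lem:P}(1), it suffices to find $A\in\cU$ and a condition forcing that $p_0\in\dot G_\delta$ and $A$ is an $\dot x$-rainbow.

In $V[G_\alpha]$, for $p\in\PP_\delta/G_\alpha$ below $p_0$, call $x$ \emph{possible below $p$} if for every $k$ some $p'\leq p$ in $\PP_\delta/G_\alpha$ forces $\dot x\uh k=x\uh k$. Such an $x$ is obtained from any decreasing sequence in the quotient that starts at $p$ and decides longer and longer parts of $\dot x$. Every possible $x$ is tame, since a failure of tameness would show in some $x\uh k$.

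Take $N$ containing $p_0$, $\dot x$ and the sequence $(\alpha_j)$. Let $x_0\in N$ be possible below $p_0$ in $V$. By Lemma \ref{lem:P}(2), fix an $x_0$-rainbow $A\in\cU$ that is good over $N$. In $V[G_\alpha]$, call $p\leq p_0$ \emph{safe at $\alpha$} if $p\in N\cap(\PP_\delta/G_\alpha)$ and $A$ is a rainbow for some $x\in N[G_\alpha]$ that is possible below $p$. Thus $p_0$ is safe at $0$.

\begin{claim}\label{clm:safe}
Let $\alpha=\alpha_j$ and $\beta=\alpha_{j+1}$. Suppose that $G_\alpha$ contains an $(N,A)$-generic condition and that $p$ is safe at $\alpha$. Then there is $p^+\leq p$ in $N\cap(\PP_\delta/G_\alpha)$ such that $p^+$ forces that $A\cap j$ is an $\dot x$-rainbow, and $p^+\uh\beta$ forces that $p^+$ is safe at $\beta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:safe}]
Let $x$ witness that $p$ is safe. We make the following choices for all $k$ inside $N[G_\alpha]$. Take $u_k\leq p$ in $\PP_\delta/G_\alpha$ forcing $\dot x\uh k=x\uh k$. Take a $\PP_\beta$-name $\dot y_k\in V$ that $u_k\uh\beta$ forces to be possible below $u_k$. Then $u_k\uh\beta$ forces that $\dot y_k$ is tame and that $\dot y_k\uh k=x\uh k$. By induction $\cU_\beta$ is forced to be $2$-rainbow, and it is generated by $\cU$. So Lemma \ref{lem:extend} gives $v_k\leq u_k\uh\beta$ in $\PP_\beta/G_\alpha$ and $A_k\in\cU$ such that
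$$
v_k\Vdash \sigma\cup A_k \text{ is a $\dot y_k$-rainbow}
$$
for each of the finitely many $x$-rainbows $\sigma\subseteq k$.

By goodness, fix $k\geq j$ with $A\setminus k\subseteq A_k$. The objects $u_k$, $v_k$ and $\dot y_k$ belong to $N[G_\alpha]\cap V=N$. Let $p^+=v_k\cup u_k\uh[\beta,\delta)$. Since $A\cap k$ is an $x$-rainbow, $p^+$ forces that it is an $\dot x$-rainbow, and $v_k$ forces that $A$ is a $\dot y_k$-rainbow. If $v_k\in G_\beta$, then every extension of $u_k$ in $\PP_\delta/G_\beta$ has a further extension in $\PP_\delta/G_\beta$ below $p^+$. So $\dot y_k[G_\beta]\in N[G_\beta]$ is possible below $p^+$, and it witnesses safety at $\beta$.
\end{proof}

Let $q_0$ be the trivial condition and let $\dot p_0$ name $p_0$. Suppose that $q_j\in\PP_{\alpha_j}$ is $(N,A)$-generic and forces that $\dot p_j$ is safe at $\alpha_j$. Let $\dot p_{j+1}$ be a $\PP_{\alpha_j}$-name for the extension of $\dot p_j$ given by the claim. Apply Lemma \ref{lem:good} to $q_j$ and $\dot p_{j+1}\uh\alpha_{j+1}$ to get $q_{j+1}$. This condition forces that $\dot p_{j+1}$ is safe at $\alpha_{j+1}$, so the recursion continues. As before, $\bigcup_jq_j$ forces every $\dot p_j$ into $\dot G_\delta$. Hence it forces that $p_0\in\dot G_\delta$ and that $A$ is an $\dot x$-rainbow.
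\end{proof}

\section{Rainbows for Triples}\label{sect:triples}

For triples, the existence question has the opposite answer.

\begin{theorem}\label{thm:triples}
If $n\geq3$, then every $n$-rainbow ultrafilter has a Ramsey image. Thus an $n$-rainbow ultrafilter exists if and only if a Ramsey ultrafilter exists.
\end{theorem}

\begin{proof}
An $(n+1)$-rainbow ultrafilter is $n$-rainbow. Indeed, given a $2$-bounded $f$ on $[\omega]^n$, color $x_0<\dots<x_n$ by a code for $(x_0,f(x_1,\dots,x_n))$. This coloring is $2$-bounded, and if $A$ is a rainbow for it then $A\setminus\{\min A\}$ is an $f$-rainbow. So it suffices to treat $n=3$.

Suppose that $\cU$ has no Ramsey image, and let $\cU_0=\cU$. By Theorem \ref{thm:Kunen} we can recursively choose $\pi_k$ that is neither constant nor one-to-one on any member of $\cU_k$, and let $\cU_{k+1}=\pi_k(\cU_k)$. Each $\cU_k$ is nonprincipal. Let $\varphi_0$ be the identity and $\varphi_{k+1}=\pi_k\circ\varphi_k$. Say that $\{y,z\}$ has \emph{level $k$} if
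$$
\varphi_k(y)\neq\varphi_k(z)\quad\text{and}\quad\varphi_{k+1}(y)=\varphi_{k+1}(z).
$$
A pair has at most one level. Every $A\in\cU$ contains pairs of every level $k$, since $\pi_k$ is not one-to-one on $\varphi_k[A]\in\cU_k$.

We turn levels into a coloring of triples by the coding with which Patey \cite{Patey} derives thin set theorems from rainbow Ramsey theorems. Enumerate $[\omega]^2$ as $\{a_k,b_k\}$, $k\in\omega$, with $a_k<b_k$. Whenever $b_k<y<z$ and $\{y,z\}$ has level $k$, give $\{a_k,y,z\}$ and $\{b_k,y,z\}$ a common color, used nowhere else. Give every remaining triple its own color. The two largest elements of a triple determine $k$, so this coloring is well defined and $2$-bounded.

Any $A\in\cU$ includes some $\{a_k,b_k\}$, and $A\setminus(b_k+1)$ contains a pair of level $k$. So $A$ is not a rainbow, and $\cU$ is not $3$-rainbow.
\end{proof}

Neither the model of Theorem \ref{thm:noP} nor the Miller model has a Ramsey ultrafilter. This gives the following.

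\begin{corollary}
In both of these models there are $2$-rainbow ultrafilters, but no $3$-rainbow ultrafilters.
\end{corollary}

\section{Rainbows for Higher Exponents}\label{sect:higher}

From exponent $3$ on, the existence statements are equivalent. The classes of ultrafilters can still all be different.

\begin{theorem}\label{thm:strict}
Assume $\mathfrak{p}=\mathfrak{c}$. For every $n\geq2$ there is a P-point that is $n$-rainbow but not $(n+1)$-rainbow.
\end{theorem}

The hypothesis says that every centered family of size less than $\mathfrak{c}$ has an infinite pseudo-intersection. It follows from CH and from Martin's Axiom. We build the ultrafilter from a finite Ramsey theorem for a restricted class of structures, as Baumgartner and Taylor \cite{BT} did for arrow ultrafilters.

Fix $n$. A \emph{system} is a finite $(n+2)$-uniform hypergraph in which distinct edges share at most $n$ vertices. Copies of systems need not be induced. A set is \emph{homogeneous} for a coloring of the sets of size at most $n$ if the color of such a subset depends only on its size. The next lemma is a simple form of the Ramsey theorem for Steiner systems of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. We include a proof by the deletion method.

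\begin{lemma}\label{lem:Steiner}
For every system $K$ and every $l$ there is a system $L$ such that every $l$-coloring of $[L]^{\leq n}$ has a homogeneous copy of $K$.
\end{lemma}

\begin{proof}
We may assume that $K$ has $k>n$ vertices. By the finite Ramsey theorem, there is $R$ such that under any $l$-coloring every $R$-set has a homogeneous $k$-subset. Let $\varepsilon=1/\binom{R}{k}$ and let $w\geq R$. By averaging over $R$-sets, under any $l$-coloring of $[w]^{\leq n}$ at least a fraction $\varepsilon$ of the $k$-subsets of $w$ are homogeneous.

Choose $m=\lceil w^{n+1/2}\rceil$ subsets of $w$ of size $k$, uniformly and independently. For a fixed coloring, Chernoff's bound shows that fewer than $\varepsilon m/2$ choices are homogeneous with probability at most $\exp(-\varepsilon m/8)$. There are at most $l^{(w+1)^n}$ colorings. So with probability tending to $1$ as $w\to\infty$, every coloring has at least $\varepsilon m/2$ homogeneous choices.

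The expected number of pairs of choices that share more than $n$ points is $O(m^2w^{-n-1})=o(m)$. So with probability tending to $1$ there are fewer than $\varepsilon m/2$ such pairs. Fix an outcome with both properties, and delete one choice from each such pair. Placing a copy of $K$ on each remaining set gives $L$.
\end{proof}

Let $\mathcal{E}$ be a hypergraph on $\omega$ that is a disjoint union of copies of all systems. Call $X\subseteq\omega$ \emph{rich} if every system has a copy in the restriction of $\mathcal{E}$ to $X$. Then $\omega$ is rich and finite sets are not. If $X_0\cup X_1$ is rich, then so is $X_0$ or $X_1$. Otherwise, take a system missing from $X_0$ and one missing from $X_1$, apply Lemma \ref{lem:Steiner} to their disjoint union, and color vertices by membership in $X_0$. In particular, richness survives the removal of finitely many points.

Fix systems $K_0\subseteq K_1\subseteq\cdots$, each with more than $n$ vertices, such that every system has a copy in some $K_i$. A set $Y$ is \emph{free} for $h:[\omega]^{\leq j}\to\omega$ if $h(t)\notin Y\setminus t$ for all $t\in[Y]^{\leq j}$.

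\begin{lemma}\label{lem:free}
Let $j\leq n$ and $h:[\omega]^{\leq j}\to\omega$. Every rich set $X$ has a rich subset that is free for $h$.
\end{lemma}

\begin{proof}
We use induction on $j$. We may assume that $h(\emptyset)\notin X$, which settles the case $j=0$. Let $j>0$. We choose finite blocks $B_i\subseteq X$, each carrying a copy of $K_i$. Put $m_0=0$ and $m_{i+1}=\max B_i+1$. We require the following, where $u\subseteq m_i$, $\emptyset\neq v\subseteq B_i$ and $|u|+|v|\leq j$.
\begin{enumerate}
\item[(a)] $\min B_i\geq m_i$, and $\min B_i>h(t)$ for all $t\in[m_i]^{\leq j}$.
\item[(b)] $h(u\cup v)\notin B_i\setminus v$.
\item[(c)] $\min\{h(u\cup v),m_i\}$ depends only on $u$ and $|v|$. We denote it by $h_i(u,|v|)$.
\end{enumerate}

To find $B_i$, fix $u\subseteq m_i$ and $1\leq l\leq j-|u|$. On $[\omega\setminus m_i]^l$ draw an arrow from $v$ to $(v\setminus\{\min v\})\cup\{h(u\cup v)\}$ whenever $h(u\cup v)\notin m_i\cup v$. By Theorem \ref{thm:dBE}, this directed graph has a proper $3$-coloring. Any set homogeneous for that coloring satisfies (b) for this $u$ and $|v|=l$. Clause (c) also asks for homogeneity for finitely many finite colorings. Combine all these colorings into one, and take $L$ from Lemma \ref{lem:Steiner} for $K_i$ and the resulting number of colors. Find a copy of $L$ in $X$ above the bounds in (a). Let $B_i$ be the vertex set of a homogeneous copy of $K_i$ in it.

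By diagonalization, take an infinite $I\subseteq\omega$ along which each sequence $h_i(u,l)$ converges to some $\lambda(u,l)\in\omega\cup\{\infty\}$. After thinning $I$ we have, for all $i'<i$ in $I$, all $u\subseteq m_{i'+1}$ and all $1\leq l\leq j-|u|$,
\begin{equation}\label{eq:limit}
h_i(u,l)=\lambda(u,l)\quad\text{or}\quad h_i(u,l)>\max B_{i'}.
\end{equation}
For $1\leq l\leq j$ define $\lambda_l:[\omega]^{\leq j-1}\to\omega$ by $\lambda_l(u)=\lambda(u,l)$ if this is defined and finite, and $\lambda_l(u)=0$ otherwise. The set $\bigcup_{i\in I}B_i$ is rich. By $j$ applications of the induction hypothesis, it has a rich subset $Y$ that is free for every $\lambda_l$.

Suppose that $t\in[Y]^{\leq j}$ and $h(t)\in Y\setminus t$. Then $t\neq\emptyset$. Let $B_i$ be the last block that meets $t$, and let $v=t\cap B_i$ and $u=t\setminus v$. By (a) and (b), $h(t)$ lies in a block before $B_i$. So $i$ has a predecessor $i'$ in $I$, and $h(t)\leq\max B_{i'}<m_i$. By (c) and \eqref{eq:limit},
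$$
h(t)=h_i(u,|v|)=\lambda_{|v|}(u).
$$
This contradicts the freeness of $Y$ for $\lambda_{|v|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Every $\subseteq^*$-decreasing sequence $(X_\xi)$ of fewer than $\mathfrak{c}$ rich sets has a rich pseudo-intersection. Indeed, let $Z_{\xi,i}$ be the family of finite subsets of $X_\xi\setminus i$ that carry a copy of $K_i$. The $Z_{\xi,i}$ form a centered family on the countable set $[\omega]^{<\omega}$. If $Z$ is an infinite pseudo-intersection of them, then $\bigcup Z$ is rich and is almost included in every $X_\xi$.

So we can build a $\subseteq^*$-decreasing sequence of rich sets of length $\mathfrak{c}$ with two properties. Every subset of $\omega$ includes or is disjoint from some term. And, by Lemma \ref{lem:free}, every $h:[\omega]^{\leq n}\to\omega$ has a free term. Together with the cofinite sets, the sequence generates an ultrafilter $\cU$ consisting of rich sets. It is a P-point because $\mathfrak{c}$ has uncountable cofinality.

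Let $f:[\omega]^n\to\omega$ be $2$-bounded. If $t'\neq t$ has the same color as $t$, put $h(t)=\min(t'\setminus t)$. Put $h(t)=0$ in all other cases. Every set free for $h$ is an $f$-rainbow, so $\cU$ is $n$-rainbow.

Finally, for each edge $e$ of $\mathcal{E}$, give $e\setminus\{\min e\}$ and $e\setminus\{\max e\}$ a common color, used nowhere else. Give every remaining $(n+1)$-set its own color. An $(n+1)$-set lies in at most one edge, so this coloring is well defined and $2$-bounded. A rich set includes an edge, and so is not a rainbow. Hence $\cU$ is not $(n+1)$-rainbow.
\end{proof}

\section{A Question}\label{sect:q}

Laver forcing also preserves P-points, and the Laver model has no Q-points. But a set that is good over a model must have gaps longer than any function in that model predicts, and a dominating real destroys this property. So the proof in \S\ref{sect:Q} does not decide the following.

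\begin{question}
Is there a $2$-rainbow ultrafilter in the Laver model?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abraham} U.~Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BCG} E.~Balderas, D.~Chodounsk\'y and O.~Guzm\'an, \emph{Shelah ultrafilters}, arXiv:2512.08081.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BaSh} T.~Bartoszy\'nski and S.~Shelah, \emph{On the density of Hausdorff ultrafilters}, in: Logic Colloquium 2004, Lecture Notes in Logic 29, 2008, 18--32.

\bibitem{BT} J.~E.~Baumgartner and A.~D.~Taylor, \emph{Partition theorems and ultrafilters}, Trans. Amer. Math. Soc. 241 (1978), 283--309.

\bibitem{BlSh} A.~Blass and S.~Shelah, \emph{Near coherence of filters III: a simplified consistency proof}, Notre Dame J. Formal Logic 30 (1989), 530--538.

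\bibitem{dBE} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. 13 (1951).

\bibitem{CM} B.~F.~Csima and J.~R.~Mileti, \emph{The strength of the rainbow Ramsey theorem}, J. Symbolic Logic 74 (2009), 1310--1324.

\bibitem{HO} S.~Horvath and T.~\"Ozalp, \emph{Laver ultrafilters}, arXiv:2602.01478.

\bibitem{Miller} A.~W.~Miller, \emph{Rational perfect set forcing}, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 143--159.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Strong Ramsey theorems for Steiner systems}, Trans. Amer. Math. Soc. 303 (1987), 183--192.

\bibitem{Palumbo} J.~Palumbo, \emph{Comparisons of polychromatic and monochromatic Ramsey theory}, J. Symbolic Logic 78 (2013), 951--968; arXiv:1203.1126.

\bibitem{Patey} L.~Patey, \emph{Somewhere over the rainbow Ramsey theorem for pairs}, preprint, 2015.

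\bibitem{SS} D.~Seetapun and T.~A.~Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Shelah.book} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Shelah.nwd} S.~Shelah, \emph{There may be no nowhere dense ultrafilter}, in: Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998; arXiv:math/9611221.

\bibitem{Wang} W.~Wang, \emph{Rainbow Ramsey theorem for triples is strictly weaker than the arithmetical comprehension axiom}, J. Symbolic Logic 78 (2013), 824--836.

\end{thebibliography}

\end{document}
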